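\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\OC}{\mathcal{O}(\mathcal{C})}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\title{Decomposable plane curves and pointed Hopf algebras of finite growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Tabiri embedded the coordinate rings of certain plane curves $g(x)=f(y)$ as quantum homogeneous spaces in pointed Hopf algebras $A(g,f)$, which usually contain free subalgebras. We find the exact degree up to which such embeddings are always possible with finite growth. Every such curve of degree at most 4 is a quantum homogeneous space of a noetherian pointed Hopf algebra of Gel'fand--Kirillov dimension 1. For each $d\geq5$, a very general complex one of degree $d$ is not a quantum homogeneous space of any pointed Hopf algebra of finite Gel'fand--Kirillov dimension. We also remove the degree hypothesis from the theorem of Brown and Tabiri. Outside four degrees, we determine when $A(g,f)$ can be replaced by a quotient of finite growth.
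\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{} The base field $k$ is algebraically closed of characteristic 0. A right coideal subalgebra $B$ of a Hopf algebra $H$ is a \emph{quantum homogeneous space} if $H$ is faithfully flat over $B$ on both sides. Our Hopf algebras are pointed, so left coideal subalgebras are covered by passing to $H^{\rm cop}$.

A plane curve $\mathcal{C}$ is \emph{decomposable} if it has an equation $g(x)=f(y)$ with $\deg g,\deg f\geq2$. After a translation we may assume $g(0)=f(0)=0$. Brown and Tabiri attach to $\mathcal C$ a pointed affine Hopf algebra $A(g,f)$. They prove that $\OC$ is a quantum homogeneous space of it under their hypothesis {\bf(H)}, which asks that $g$ and $f$ each be a monomial or of degree at most 5 \cite[Theorem 0.1]{BT}. They conjecture that {\bf(H)} is unnecessary.

\subsection{} The algebra $A(g,f)$ is large. Under {\bf(H)} it contains a noncommutative free algebra once one of the degrees exceeds 3 \cite[Theorem 0.3]{BT}. The examples which preceded it are much smaller. The cusps live in noetherian Hopf domains of GK-dimension 2 \cite{GZ}. The nodal cubic, first treated in \cite{KT}, was placed by Kr\"ahmer and Martins in a noetherian Hopf algebra of GK-dimension 1 \cite{KM}. We ask how far such small embeddings extend.

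The Dickson polynomials are defined by $D_n(t+\alpha/t,\alpha)=t^n+(\alpha/t)^n$. A polynomial is \emph{of Dickson type} if it has the form $\kappa D_n(X+\beta,\alpha)+\gamma$. Monomials, Chebyshev polynomials, quadratics and cubics are of this type.

\begin{theorem}\label{main} Let $\mathcal C$ be the decomposable curve $g(x)=f(y)$.
\begin{enumerate}
\item[(i)] $\OC$ is a quantum homogeneous space of $A(g,f)$, whatever the degrees.
\item[(ii)] Suppose that each of $g,f$ has degree at most 4 or is of Dickson type. Then $\OC$ is a quantum homogeneous space of a quotient of $A(g,f)$ which is a finite module over a central Hopf subalgebra $k[z]$. This quotient is pointed, affine and noetherian, of GK-dimension 1.
\item[(iii)] Let $k=\C$ and $d\geq5$. For very general $g,f$ of degree $d$, no pointed Hopf algebra of finite GK-dimension has $\OC$ as a quantum homogeneous space. The same holds for a very general plane curve of degree $d$.
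\end{enumerate}
\end{theorem}

Here \emph{very general} means outside a countable union of proper closed subsets. Thus, over $\C$, all decomposable curves of degree $d$ are quantum homogeneous spaces of pointed Hopf algebras of finite GK-dimension if and only if $d\leq4$. Part (iii) puts no condition on the embedding. In particular, it excludes every pointed affine PI Hopf algebra.

\subsection{Quotients of $A(g,f)$} For the algebras of \cite{BT} we can treat individual curves. Call a quintic \emph{principal} if a translation of the variable removes both its $X^4$ and $X^3$ terms.

\begin{theorem}\label{quot} Suppose that each of $g,f$ has degree at most 4, is of Dickson type, or is a principal quintic. Then $\OC$ is a quantum homogeneous space of a noetherian quotient of $A(g,f)$ of finite GK-dimension.

Conversely, suppose that the natural copy of $\OC$ is a quantum homogeneous space of a quotient of $A(g,f)$ of finite GK-dimension. Then each of $g,f$ is of one of these three kinds, or has degree 6, 7, 8 or 10.
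\end{theorem}

Under {\bf(H)} this is a necessary and sufficient condition. What remains undecided is listed in \S\ref{open}.

\subsection{Method} The small Hopf algebras are central extensions of liftings of Nichols algebras of rank two. For $g=x^3$ and $g=x^4$, related finite dimensional Hopf algebras were studied by Radford; see \cite[\S5.3.2]{JZ}.

For the negative results, we show that a curve which is a quantum homogeneous space is a finite cover given by one equation. Each fibre of this equation is the minimal polynomial of a skew primitive element in a subquotient of $H$. The classification of diagonal Nichols algebras of finite GK-dimension \cite{AAH,AG,He} restricts these polynomials. We then prove that a very general curve has no such equation. The count of branch points used there is Zariski's method \cite{Za}.

\subsection{Layout and notation} General facts are in \S1. The constructions are in \S2, the restrictions imposed by finite growth in \S3, and the proof of Theorem \ref{main}(iii) in \S4. Examples are in \S5.

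An element $y$ is $(1,b)$-primitive if $\Delta(y)=1\otimes y+y\otimes b$. We write $R^+=R\cap\ker\varepsilon$. The letters $X,Y,Z,V$ denote central indeterminates. We use freely that a bialgebra generated by invertible grouplikes, their inverses and skew primitives is a pointed Hopf algebra, whose grouplikes are generated by the given ones \cite[Corollary 5.1.14, Proposition 7.6.3]{Ra}.

\section{Commutative coideal subalgebras}

In this section $H$ is a pointed Hopf algebra.

\subsection{Freeness} The first lemma is due to Masuoka \cite{Ma}.

\begin{lemma}\label{free} A right coideal subalgebra $R$ of $H$ is a quantum homogeneous space if and only if every grouplike in $R$ is a unit of $R$. In that case every left or right $R$-module in the category of right $H$-comodules is free.
\end{lemma}

\begin{proof} If $H$ is faithfully flat and $\gamma\in R$ is grouplike, then $\gamma R=\gamma H\cap R=R$, and likewise $R\gamma=R$.

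Conversely, a nonzero Hopf module contains some $v\neq0$ spanning a subcomodule. The annihilator of $v$ in $R$ is a right coideal. If nonzero, it would contain a grouplike, hence a unit. So $v$ generates a Hopf submodule which is free of rank one. Factor it out and continue by transfinite induction.
\end{proof}

\subsection{The last generator and its fibres}

\begin{lemma}\label{tower} Let $B$ be a commutative noetherian quantum homogeneous space of $H$ which is not spanned by grouplikes. There are a right coideal subalgebra $R\subset B$ containing the grouplikes of $B$, an element $y$ and a grouplike $b$ such that
\[B=R[y],\qquad \Delta(y)\in y\otimes b+R\otimes H.\]
Either $B$ is a polynomial algebra in $y$ over $R$, or $B=R[Y]/(M)$ with $M$ monic of degree at least 2.
\end{lemma}

\begin{proof} Let $R_0$ be spanned by the grouplikes of $B$. Given $R_i\neq B$, choose $y$ spanning a one-dimensional subcomodule of $B/R_i$. Then $R_{i+1}=R_i[y]$ is a right coideal subalgebra.

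Each $N_j=\sum_{l<j}R_iy^l$ is a Hopf submodule of $B$. The class of $y^j$ in $B/N_j$ is zero or spans a subcomodule. In the second case it has zero annihilator, by the proof of Lemma \ref{free}. So $R_{i+1}$ has one of the two stated forms over $R_i$.

As $B$ is free over $R_{i+1}$, we have $R_i^+B\cap R_{i+1}=R_i^+R_{i+1}$, which has codimension at least 2 in $R_{i+1}$. Hence $R_i^+B\subsetneq R_{i+1}^+B$, and the process stops.
\end{proof}

\begin{lemma}\label{fibre} Suppose that $B=R[Y]/(M)$ in Lemma \ref{tower}, and let $\chi:R\to k$ be a character. There is a pointed Hopf algebra $K$ with $\GK K\leq\GK H$, generated by a grouplike, its inverse and a skew primitive $\bar y$, such that the minimal polynomial of $\bar y$ is a translate of $\chi(M)$.
\end{lemma}

\begin{proof} Extend $\chi$ to $B$. The map $(\chi\otimes\mathrm{id})\Delta:B\to H$ is a map of comodule algebras. Its kernel is an ideal and a right coideal, hence zero. Grouplikes in its image come from scalar multiples of grouplikes of $B$. Replacing $B$ by this image, we may assume $\chi=\varepsilon$. Translating $y$, we may assume $\varepsilon(y)=0$.

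For $r\in R$, the $Ry\otimes H$ component of $[\Delta(y),\Delta(r)]=0$ gives $[1\otimes b,\Delta(r)]=0$. Hence $br=rb$, and $R$ is central in the right coideal subalgebra $T=k\langle R,y,b^{\pm1}\rangle$. Put $K=T/R^+T$.

The composite $T\to T\otimes H\to K\otimes H$ sends
\[r\mapsto1\otimes r,\qquad b\mapsto \bar b\otimes b,\qquad y\mapsto 1\otimes y+\bar y\otimes b.\]
So it induces a coproduct on $K$ for which $\bar b$ is grouplike and $\bar y$ is $(1,\bar b)$-primitive. Finally, $T/B$ is $R$-free by Lemma \ref{free}. Therefore $B/R^+B=k[Y]/(\varepsilon(M))$ embeds in $K$.
\end{proof}

\section{Small quotients of $A(x,a,g)$}

\subsection{Gluing} Let $\deg g=n$ and $g(0)=0$. The Hopf algebra $A(x,a,g)$ of \cite[\S1]{BT} is generated by a grouplike $a^{\pm1}$ and a $(1,a)$-primitive $x$. Its relations are the coefficients of
\begin{equation}\label{rel} g(x+Ya)=g(Y)a^n+g(x).\end{equation}
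The elements $a^n$ and $g(x)$ are central, and $g(x)$ is $(1,a^n)$-primitive \cite[Proposition 1.6]{BT}. With $m=\deg f$,
\[A(g,f)=A(x,a,g)\otimes A(y,b,f)/\langle a^n-b^m,\ g(x)-f(y)\rangle.\]

Call a Hopf quotient $L$ of $A(x,a,g)/\langle a^n-1\rangle$ \emph{faithful} if $g(x)\neq0$ in $L$. When looking for one, we may scale $g$. We may also translate its variable, by using the generator $x+\beta(1-a)$. So we can take $g$ monic and without $X^{n-1}$ term.

\begin{proposition}\label{glue} Let $L_g$ and $L_f$ be faithful quotients for $g$ and $f$. Then $\OC$ is a quantum homogeneous space of $A(g,f)$ and of its quotient $L_g\otimes_{k[z]}L_f$, where $z=g(x)=f(y)$.
\end{proposition}

\begin{proof} A nonzero primitive element is transcendental, so $k[x]\subseteq L_g$ is a polynomial algebra. Grouplikes of $L_g$ have finite order, so $1$ is the only one in $k[x]$. By Lemma \ref{free}, $L_g$ is free over $k[x]$ on both sides. The same applies to $L_f$. Hence $L_g\otimes_{k[z]}L_f$ is free over the right coideal subalgebra $k[x]\otimes_{k[z]}k[y]=\OC$.

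It follows that $\OC$ also embeds in $A(g,f)$. A grouplike of $A(g,f)$ lying in $\OC$ is grouplike in the quotient, hence a unit of $\OC$. Apply Lemma \ref{free} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}] Take $g$ monic, and choose $c\neq0$ so that the projective closure of $g(Z)-g(Y)=c$ is smooth. Every smooth projective plane curve is a determinant of linear forms (Dixon; see \cite[\S3]{Be}). So there are $n\times n$ matrices with
\[\det(Z-Ya-x)=g(Z)-g(Y)-c.\]
By Cayley--Hamilton, $g(x+Ya)=g(Y)+c$. In particular $a^n=1$ and $g(x)=c$. Thus $A(x,a,g)/\langle a^n-1\rangle$ is itself faithful, and Proposition \ref{glue} applies.
\end{proof}

\subsection{Dickson polynomials} Identities like the next one are familiar in quantum topology; compare \cite{BW}.

\begin{lemma}\label{dickson} Let $\zeta$ have order $n\geq2$. Suppose that
\begin{equation}\label{sl2} bu=\zeta ub,\qquad bv=\zeta^{-1}vb,\qquad uv-\zeta^{-1}vu=\alpha(1-\zeta^{-1})(1-b^2).\end{equation}
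Then $D_n(u+v+Yb,\alpha)=D_n(Y,\alpha)b^n+u^n+v^n$.
\end{lemma}

\begin{proof} Put $q=\zeta^{-1}$. First let $U,W$ be any elements with $UW-qWU=\alpha(1-q)$. Then
\[UW^i=q^iW^iU+\alpha(1-q^i)W^{i-1}.\]
So the sums $S_j=\sum_i\binom ji_qW^iU^{j-i}$ satisfy $(U+W)S_j=S_{j+1}+\alpha(1-q^j)S_{j-1}$. Hence $S_n=U^n+W^n$ is a universal polynomial in $U+W$. The scalar solutions $U=t$, $W=\alpha/t$ identify this polynomial as $D_n(\cdot,\alpha)$.

Now write $Y=t+\alpha/t$, and take $U=u+tb$ and $W=v+\alpha t^{-1}b$. They satisfy the required relation by \eqref{sl2}. The quantum binomial theorem gives $U^n=u^n+t^nb^n$ and $W^n=v^n+(\alpha/t)^nb^n$.
\end{proof}

\begin{proposition}\label{small} If $g$ is of Dickson type or has degree 4, it has a faithful quotient which is a finite module over $k[g(x)]$.
\end{proposition}

\begin{proof} \emph{Dickson type.} Let $g=D_n(X,\alpha)-D_n(0,\alpha)$ with $n\geq3$. Take a grouplike $b=a$ of order $n$ and $(1,a)$-primitive elements $u,v$, subject to \eqref{sl2}. The last relation is skew primitive, so this defines a Hopf algebra. It is an iterated Ore extension of $k\langle a\rangle$, in which $v^n$ is central and primitive. Factor out $v^n$. The result has basis $v^iu^ja^l$ with $i,l<n$, and is generated by $a$ and $x=u+v$. By Lemma \ref{dickson}, relation \eqref{rel} holds, with $g(x)=u^n$. For $n=2$ take $\alpha=0$ and omit $v$.

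\emph{Degree 4.} Let $g=(X^2-p)^2+rX-p^2$ and $i^2=-1$. Modulo $a^4-1$, decompose $x$ into eigenvectors for conjugation by $a$. These are $(1,a)$-primitive. The one of eigenvalue 1 vanishes, by the coefficient of $Y^3$ in \eqref{rel}. Factor out the one of eigenvalue $-i$, and call the result $L$. Thus $x=u+v$, with $au=iua$ and $av=-va$.

Put $t=uv+vu$. Then
\[(x+Ya)^2=Y^2a^2+(1+i)Yua+u^2+t+v^2,\]
and the remaining coefficients of \eqref{rel} become
\begin{equation}\label{four} v^2=p(1-a^2),\qquad (1+i)(tu-iut)=r(a^{-1}-1).\end{equation}

Filter $L$ by degree in $u,v$. In $\gr L$ we have $v^2=0$, $tv=vt$ and $tu=iut$. Hence $t^2=t(uv+vu)=it^2$, so $t^2=0$ and $x^4=u^4$ there. Thus $L$ is spanned over $k[g(x)]$ by the 64 monomials $v^{j_1}t^{j_2}u^{j_3}a^{j_4}$ with $j_1,j_2<2$ and $j_3,j_4<4$.

For $\tau\in k^\times$, choose $s$ with $s(-is-r\tau^{-2})=2p$. On a basis $e_j$, $j\in\mathbb Z/4$, put
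\[ae_j=i^je_j,\quad ue_j=\tau e_{j+1},\quad ve_j=v_je_{j+2},\qquad (v_0,\dots,v_3)=(0,\,s,\,(i-1)s,\,-is-r\tau^{-2}).\]
The element $tu-iut$ acts on $e_j$ as $\tau^2(v_{j+2}+(1-i)v_{j+1}-iv_j)$, and \eqref{four} holds. Since $\tau$ is arbitrary, $L$ is infinite dimensional. So $g(x)\neq0$.
\end{proof}

Propositions \ref{glue} and \ref{small} prove Theorem \ref{main}(ii).

\subsection{Principal quintics}

\begin{proposition}\label{five} A principal quintic has a faithful quotient which is noetherian of finite GK-dimension.
\end{proposition}

\begin{proof} Let $g=X^5+pX^2+rX$, and let $\zeta$ have order 5. Form $L$ by factoring out $a^5-1$ and the eigencomponents of $x$ with eigenvalues $\zeta^3$ and $\zeta^4$. Then $x=u+v$, with $au=\zeta ua$ and $av=\zeta^2va$.

Take the coefficients of $Y^2$ and $Y$ in \eqref{rel}, and their components commuting with $a$. They give the following relations in $\gr L$:
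\[v^2u-(\zeta+\zeta^3)vuv+\zeta^4uv^2=0,\qquad \sum_{j=0}^3(1-\zeta^{j+1})u^{3-j}vu^j=0.\]
These are the quantum Serre relations of type $B_2$ for the braiding matrix $\left(\begin{smallmatrix}\zeta&\zeta^2\\ \zeta&\zeta^2\end{smallmatrix}\right)$. The algebra $E$ which they define is a cocycle twist of $U_q^+(B_2)$ with $q^2=\zeta$. It is an iterated Ore extension of GK-dimension 4 \cite{DK}. As $\gr L$ is a finite module over a quotient of $E$, the algebra $L$ is noetherian of finite GK-dimension.

To prove faithfulness, work over $k((\epsilon))$ and put $\tau=\epsilon^{-2}$. For $j\in\mathbb Z/5$ set
\[ae_j=\zeta^je_j,\qquad ue_j=\tau e_{j+1},\qquad ve_{j-1}=w_je_{j+1},\qquad \ell_j=w_j(Z-\zeta^jY).\]
Expanding the determinant by cycles,
\[\det(Z-Ya-x)=Z^5-Y^5-\tau\sum_j\ell_{j-1}\ell_{j+1}-\tau^3\sum_j\ell_j-\tau^5-\prod_jw_j.\]
It suffices to find $w_j\in k[[\epsilon]]$ for which this equals $g(Z)-g(Y)-\tau^5-\prod w_j$. Cayley--Hamilton then gives an $L$-module on which $g(x)$ acts as $\tau^5+\prod w_j\neq0$.

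If $p=0$, take $w_0=-r\epsilon^6$ and the other $w_j$ zero. If $p\neq0$, take $w_j=\epsilon\sum_{l=0}^4c_l\zeta^{jl}$ with $c_0=c_4=\kappa:=-r\epsilon^5/5$. With $\sigma_l=\zeta^l+\zeta^{-l}$, the conditions are
\[\kappa^2+\sigma_2\kappa c_1+\sigma_1c_2c_3=-p/5,\quad \kappa^2+\sigma_2\kappa c_3+\sigma_1c_1c_2=p/5,\quad c_2^2+\sigma_2c_1c_3+\sigma_1\kappa^2=0.\]
At $\epsilon=0$ they have a solution with $c_1=-c_3$ and $c_2\neq0$. The Jacobian there is $4\sigma_1^2c_2^3\neq0$, so Hensel's lemma applies.
\end{proof}

The first half of Theorem \ref{quot} follows. Indeed, if one factor of $L_g\otimes_{k[z]}L_f$ is finite over $k[z]$, then the product is finite over the other factor. If both come from Proposition \ref{five}, apply the filtration argument above to $E\otimes E$.

\section{Skew primitive elements under finite growth}

Throughout this section $K$ is a pointed Hopf algebra of finite GK-dimension, and $b\in K$ is grouplike.

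\subsection{Eigenvalues} We have $\GK\gr K\leq\GK K$ for the coradical filtration \cite[Lemma 6.5]{KL}. So the Nichols algebra of any diagonally braided space of nontrivial skew primitives of $K$ has finite GK-dimension. In finite rank, its root system is therefore finite, by \cite[Theorem 4.1]{AAH} in rank 2 and by \cite{AG} in general. The connected diagrams of ranks 2 and 3 with finite root system are listed in \cite[Tables 1 and 2]{He}.

\begin{lemma}\label{list} Let $J$ be a set of roots of unity different from 1, generating a group of finite order $e\geq5$. Suppose that for each $\lambda\in J$ there is a nonzero $(1,b)$-primitive $y_\lambda$ with $by_\lambda b^{-1}=\lambda y_\lambda$. Then one of the following holds for some $\lambda$:
\begin{enumerate}
\item[(a)] $J\subseteq\{\lambda,\lambda^{-1}\}$;
\item[(b)] $J=\{\lambda,\lambda^{-2}\}$, with $5\leq\ord\lambda\leq8$;
\item[(c)] $J=\{\lambda,-1\}$, with $\ord\lambda\in\{3,6,8,10\}$.
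\end{enumerate}
\end{lemma}

\begin{proof} The diagram of the $y_\lambda$ has vertex labels $\lambda$ and edge labels $\lambda\mu$. So we need the entries of Table 1 with distinct vertex labels whose product is the edge label. These are:
\begin{itemize}
\item $\{\lambda,\lambda^{-2}\}$, with $4\leq\ord\lambda\leq8$;
\item $\{\lambda,-1\}$, with $\ord\lambda\in\{3,4,6,8,10\}$.
\end{itemize}
Any two elements of $J$ are mutually inverse or form such a pair. Apart from $\{i,-1,-i\}$, the triples with this property are:
\begin{itemize}
\item $\{\lambda,\lambda^{-1},\lambda^2\}$, with $\ord\lambda=5$;
\item $\{\lambda,\lambda^{-2},-1\}$, with $\ord\lambda\in\{6,8\}$;
\item $\{\lambda,\lambda^{-1},-1\}$, with $\ord\lambda\in\{3,6,8,10\}$.
\end{itemize}
None occurs in Table 2. (The first is of affine Cartan type. The second is a triangle whose edge labels do not have product 1.) Since $e\geq5$, it follows that $|J|\leq2$.
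\end{proof}

\subsection{Special polynomials}

\begin{definition} Translate a monic polynomial of degree $e\geq2$ into the form $Y^e+r_2Y^{e-2}+\dots+r_e$. It is \emph{special} if one of the following holds:
\begin{enumerate}
\item[(S1)] $e\leq4$;
\item[(S2)] it is of Dickson type;
\item[(S3)] $5\leq e\leq8$ and $r_2=0$;
\item[(S4)] $e=8$ and $r_3=0$;
\item[(S5)] $e=6$ and $3r_4=r_2^2$;
\item[(S6)] $e\in\{6,10\}$ and $r_j=0$ for all odd $j$.
\end{enumerate}
\end{definition}

Each of these is a closed condition, and none involves the constant term.

\begin{proposition}\label{special} Let $K$ be generated by $b^{\pm1}$ and a $(1,b)$-primitive $y$. Put $\Lambda=y+Yb$. Let $\varphi$ be monic of degree $m\geq2$, and suppose that $\varphi(\Lambda)-\varphi(Y)b^m$ is independent of $Y$. Then conjugation by $b$ has finite order $e$ dividing $m$, and the following hold.
\begin{enumerate}
\item[(i)] If $e=m$, then $\varphi$ is special.
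\item[(ii)] If $e<m$, then the polynomial part $h$ of $\varphi^{e/m}\in k((Y^{-1}))$ satisfies $h(\Lambda)=h(Y)b^e$.
\end{enumerate}
\end{proposition}

\begin{proof} Translating $Y$ and adding a multiple of $1-b$ to $y$, we may assume that $\varphi=\sum_jr_jY^{m-j}$ with $r_1=0$. The coefficient of $Y^{m-1}$ gives $\sum_{j<m}b^jyb^{-j}=0$. So $b^m$ is central, and $y=\sum_{\lambda\in J}y_\lambda$ is a sum of nonzero eigenvectors with $1\notin J$. The set $J$ generates a group of order $e$.

(ii) Since $\Lambda$ is invertible in $K((Y^{-1}))$, we may substitute it into $\psi=\varphi^{e/m}$. The element $\theta=\psi(\Lambda)\psi(Y)^{-1}b^{-e}$ is $1+O(Y^{-1})$. As $b^e$ is central, $\theta^{m/e}=1+O(Y^{-m})$. In characteristic 0 this forces $\theta=1+O(Y^{-m})$. Hence $\psi(\Lambda)-\psi(Y)b^e=O(Y^{e-m})$. Now take polynomial parts.

(i) Assume $e\geq5$, and apply Lemma \ref{list}.

In case (a), put $u=y_\lambda$ and $v=y_{\lambda^{-1}}$, where $v$ may be zero. The element $uv-\lambda^{-1}vu$ is $(1,b^2)$-primitive and commutes with $b$. If it lay outside $k\langle b^{\pm1}\rangle$, it would give a vertex labelled 1, joined to $u$ by an edge labelled $\lambda^2\neq1$. This is excluded by \cite[Lemma 2.2(d)]{AAH}. So \eqref{sl2} holds for some $\alpha$.

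By Lemma \ref{dickson}, $\pi=\varphi-D_e(\cdot,\alpha)$ is such that $\pi(\Lambda)-\pi(Y)b^e$ is independent of $Y$. If $\pi$ had degree $j$ with $0<j<e$, then $b^j=b^e$ would be central, which is false. This gives (S2).

In the other cases, take the component commuting with $b$ of the coefficient of $Y^{e-j}$, for $0<j<e$. It expresses $r_j(b^e-b^{e-j})$ as a sum of terms $r_l\cdot(\text{word})$ with $l<j$. Each such word contains $j-l$ letters $y_\lambda$, whose eigenvalues have product 1. Note that $b^j\neq1$.
\begin{itemize}
\item In case (b), no product of two elements of $J$ is 1. This gives (S3).
\item In case (c) with $\ord\lambda=8$, no product of one or three elements is 1. This gives (S4).
\item In case (c) with $\ord\lambda\in\{6,10\}$, no product of an odd number of elements is 1. Induction on $j$ gives (S6).
\end{itemize}

There remains case (c) with $\ord\lambda=3$, so $e=6$. For $j=2,4$ only words in $b$ and $v=y_{-1}$ contribute. Since $(v+Yb)^2=v^2+Y^2b^2$, the two equations are
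\[3v^2=r_2(b^2-1),\qquad 3v^4+2r_2v^2=r_4(b^4-1).\]
They give $(r_2^2-3r_4)(b^4-1)=0$, which is (S5).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{quot}] Apply Proposition \ref{special} to the Hopf subalgebra generated by $a^{\pm1}$ and $x$ in the given quotient, using \eqref{rel}.

In case (ii), $h(x)=h(0)a^e$. As $x$ is transcendental, $h(0)\neq0$. So $h(x)$ is a multiple of a grouplike, hence a unit of $\OC$ by Lemma \ref{free}. This is impossible, since $\OC$ is integral over $k[x]$ and $h$ is not constant. Therefore $g$, made monic, is special, and likewise $f$. In degrees other than 6, 7, 8 and 10, the special polynomials are exactly those of the three stated kinds.
\end{proof}

\subsection{An obstruction for arbitrary embeddings}

\begin{theorem}\label{obst} Let the affine commutative domain $B$ be a quantum homogeneous space of a pointed Hopf algebra of finite GK-dimension. Suppose that $B$ is neither a group algebra nor a polynomial algebra over a proper subalgebra. Then $B=R[Y]/(M)$ for a subalgebra $R$ and a monic $M$ of degree at least 2, all of whose specialisations satisfy one and the same condition among {\rm(S1)--(S6)}.
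\end{theorem}

\begin{proof} Take $R$ and $M$ from Lemma \ref{tower}. Then $R$ is an affine domain, by the Artin--Tate lemma. Put $m=\deg M$. Fix a character of $R$, and let $\varphi$ be the minimal polynomial of the $(1,b)$-primitive element $y=\bar y$ of Lemma \ref{fibre}.

Applying $\Delta$ to $\varphi(y)=0$ shows that $\varphi(Y)$ divides $\varphi(\Lambda)$ in $K[Y]$. So $\varphi(\Lambda)=\varphi(Y)b^m$, and Proposition \ref{special} applies.

Suppose that $e<m$. Then $h(y)=h(0)b^e$, and $h(0)\neq0$ by minimality of $\varphi$. Thus $b^e$ is algebraic, so it has finite order $s$. Then $b$ has order $es$, and $\varphi$ divides $h^s-h(0)^s$. In particular $m\leq es$.

The polynomial $\pi=\varphi-h^{m/e}$ is nonzero, since $h(y)$ is a unit. It satisfies $\pi(\Lambda)=\pi(Y)b^m$, so $b^{m-\deg\pi}=1$. Hence $es\leq m-\deg\pi$, and $\pi$ is constant. Moreover, $h$ is linear, or is special by Proposition \ref{special}(i).

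So every specialisation of $M$ is special, or is $h^{m/e}$ plus a constant with $h$ special of degree $e<m$. (A linear $h$ gives (S2).) The coefficients of $h$ are polynomials in those of $\varphi$. These are therefore finitely many closed conditions, and one of them holds on all of the irreducible variety $\operatorname{Spec}R$.

If it is of the first kind, we are done. Otherwise $M=h^{m/e}+c$ with $h\in R[Y]$ and $c\in R$. Replace $R$ by $R[T]/(T^{m/e}+c)$, and $M$ by $h(Y)-T$.
\end{proof}

\section{Very general curves of degree at least five}

Let $k=\C$ and $d\geq5$. We treat two families of polynomials $F=\Phi+F'$ together:
\begin{itemize}
\item $\Phi=y^d-x^d$, and $F'$ is in the span of $1$ and the $x^i,y^i$ with $i<d$;
\item $\Phi$ is a general form of degree $d$, and $F'$ is any polynomial of degree less than $d$.
\end{itemize}
Each property which we exclude asserts the existence of morphisms or polynomials subject to algebraic conditions. So it holds on a countable union of constructible sets. We may therefore fix $\Phi$, and show that none of these sets is dense.

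Let $\mathcal C$ be the curve $F=0$ and $B=\OC$. The projective closure $\overline{\mathcal C}$ is smooth of genus $\gamma=(d-1)(d-2)/2$. Its divisor $D$ at infinity consists of $d$ distinct \emph{punctures}. The form $\omega=dx/F_y$ has divisor $(d-3)D$, and $H^0(\overline{\mathcal C},D)$ is spanned by $1,x,y$.

\subsection{Maps out of $\mathcal C$}

\begin{lemma}\label{maps} Let $F$ be very general. Then $B^\times=\C^\times$. If $B$ is free of finite rank $e\geq2$ over a subalgebra $R$, then $R=\C[w]$ for some $w$. Either $w$ is linear and $e=d$, or $e\geq2d-2$.
\end{lemma}

\begin{proof} We claim that $\mathcal C$ has no map $\pi$ of degree at least 2 to a smooth curve $\mathcal C_1$ with $U=\pi^*H^1(\mathcal C_1,\mathbb Q)\neq0$.

Suppose otherwise. Choose a general $F$, so that its critical points are nondegenerate with distinct values. Such maps then exist in a family over a finite cover of an open part of the pencil $F=z$. So $U$ is stable under a power of each Picard--Lefschetz transformation of the pencil.

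Now $F$ is a morsification of $\Phi$. Hence its vanishing cycles form a basis of $H_1(\mathcal C)$ with connected intersection graph \cite[Chapters 2 and 3]{AGV}. If $U$ is nonzero on a vanishing cycle $\xi$, the Picard--Lefschetz formula gives $\langle\cdot,\xi\rangle\in U$. By connectedness, $U$ contains all these classes, and they span $H^1(\overline{\mathcal C},\mathbb Q)$. So $\mathcal C_1$ has genus at least $\gamma$, contradicting Riemann--Hurwitz.

The claim excludes nonconstant units. It also shows that the curve $\operatorname{Spec}R$, which is smooth by flat descent, is the affine line.

The function $w$ has a pole at every puncture. Represent it by a polynomial of least degree $n$. Its top form is nonzero at $\nu\geq\max(1,d-n)$ punctures, where the pole has order $n$. Thus
\begin{equation}\label{poles} e\geq d+(n-1)\nu.\end{equation}
For $n\geq2$ the right side is at least $2d-2$.
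\end{proof}

Suppose from now on, for a contradiction, that Theorem \ref{main}(iii) fails. By Theorem \ref{obst} and Lemma \ref{maps}, for very general $F$ we have
\[B=\C[w][v]=\C[w][V]/(M),\qquad \deg_VM=e\geq d,\]
where $M$ satisfies one of (S1)--(S6) for all values of $w$. We take $M$ without $V^{e-1}$ term. Condition (S1) is impossible. So is (S6), because $B$ would be free of rank 2 over $\C[w,v^2]$.

\begin{lemma}\label{two} Either $w$ is linear, or $d=5$ and $e=8$.
\end{lemma}

\begin{proof} Suppose that $e\geq2d-2$. It suffices to exclude (S2).

The roots of $D_e(V,\alpha)=c$ are $\zeta^jt+\alpha\zeta^{-j}/t$, where $\zeta$ has order $e$. So the monodromy of $w$ acts on $j\in\mathbb Z/e$ by maps $j\mapsto\pm j+l$. Each of its $N$ branch points therefore contributes at least $(e-2)/2$ to the ramification divisor. Riemann--Hurwitz gives
\[N\leq4+\frac{4\gamma+4}{e-2}\leq d+3+\frac2{d-2},\]
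so $N\leq d+3$. One branch point is $\infty$, since $e>d$. Hence these affine curves lie in countably many families of dimension at most $d$.

On the other hand, an isomorphism between curves of our family preserves $H^0(D)$. So it is induced by an affine map permuting the zeros of $\Phi$, and such maps form a group of dimension 3. The family thus has at least $(2d-1)-3>d$ moduli.
\end{proof}

\subsection{Residues at infinity} For a set $\Gamma$ of punctures and $\phi\in B$, put
\[\rho(\phi)=\sum_{P\in\Gamma}\Res_P(\phi\,\omega).\]
Replacing $\Gamma$ by its complement changes only the sign.

For $\Psi$ rational and homogeneous of degree $-2$, let $\res_\Gamma\Psi$ be the sum of the residues at $\Gamma$ of the form $\Psi\,(y\,dx-x\,dy)$ on the line at infinity. Expand $1/F=\sum_l(-F')^l/\Phi^{l+1}$ into homogeneous components. Substituting $y=tx$ and taking the residue first in $t$ gives
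\begin{equation}\label{res} \rho(\phi)=\res_\Gamma\,[\phi/F]_{-2},\end{equation}
where the bracket denotes the component of degree $-2$.

Expand the roots $v_1,\dots,v_e$ of $M$ as Puiseux series at $w=\infty$. Let $\delta$ be the largest of their degrees in $w$.

\begin{lemma}\label{cluster} Suppose that $w$ has a simple pole at some puncture. Then $(e-1)\delta\geq d-1$. Moreover, there is a nonempty proper set $\Gamma$ of punctures such that $\rho(w^j)=0$ for $0\leq j<(e-1)\delta-1$.
\end{lemma}

\begin{proof} Both $dw/M_V$ and $\omega$ generate $\Omega^1_B$, so they are proportional. Let $v_1$ be the root belonging to the simple pole. Then $M_V(v_1)=\prod_{i\neq1}(v_1-v_i)$ has degree $d-1$, which gives the inequality.

Consider the roots with $\deg(v_i-v_1)<\delta$. They are not all the roots, as $\sum v_i=0$. They are permuted by the monodromy at $\infty$, so they come from a set $\Gamma$ of punctures. The sum of $1/M_V(v_i)$ over these roots is the integral of $dV/(2\pi iM)$ around a circle $|V-v_1|=\epsilon|w|^\delta$, for small fixed $\epsilon$. So it is $O(|w|^{-(e-1)\delta})$. Multiply by $w^j\,dw$ and take the residue at $\infty$.
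\end{proof}

\subsection{Linear $w$} We may take $w$ homogeneous. Here $e=d$, and $\delta$ is a positive integer.

\emph{Suppose that $\delta=1$.} Then $v\in H^0(D)$, and $M$ is a multiple of $F$ in the affine coordinates $w,v$. So one fixed identity among
\[r_2=0,\qquad r_3=0,\qquad 3r_4=r_2^2\ \ (d=6)\]
holds for the normalised restriction of $F$ to every line $w=\text{const}$. (Condition (S2) implies $r_3=0$.) In the limit it holds for the restriction of $\Phi$ to $w=1$.

Let the direction of this line approach a zero of $\Phi$. One root then escapes to infinity, and the rescaled restriction tends to $(V-1)^{d-1}(V+d-1)$. This polynomial satisfies none of the three identities. So only finitely many directions are possible, and they depend only on $\Phi$.

Fix one of them, and let $r_j$ be the last coefficient in the identity. One of $x,y$ is nonconstant on the lines. Adding a multiple of its $(d-j)$th power to $F$ changes $r_j$ and no earlier coefficient. So the identity fails for general $F$.

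\emph{Suppose that $\delta\geq2$.} By Lemma \ref{cluster}, $\rho(w^j)=0$ for $j\leq2d-4$. We may assume that $|\Gamma|\leq d/2$. By \eqref{res},
\[\rho(w^{d-2})=\res_\Gamma(w^{d-2}/\Phi)=\sum_{P\in\Gamma}\kappa_P\,w(P)^{d-2},\]
where the $\kappa_P$ are nonzero and $w(P)$ is the value at a fixed vector representing $P$. By Vandermonde this is a nonzero form in $w$. Again only finitely many directions are possible; fix one.

Adding to $F$ a form $G$ of degree $i$, with $2\leq i\leq d-1$, changes $\rho(w^{2d-2-i})$ by
\[-\res_\Gamma(w^{2d-2-i}G/\Phi^2).\]
It suffices to find one $G$, allowed in our family, for which this is nonzero. Restrict to the line $w=1$, with coordinate $t$. The functional $G\mapsto\sum_\Gamma\Res\,G\,dt/\Phi^2$ is nonzero on polynomials of degree less than $d$, by Hermite interpolation. The restrictions of the allowed $G$ span this space, except in the first family when $w$ is a multiple of $x$ or $y$.

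In that case, by symmetry, let $w=x$ and $\Phi=t^d-1$. The allowed $G$ include $1,t^2,\dots,t^{d-2}$. The residue of $t^i\,dt/\Phi^2$ at a root $\eta$ is $(i+1-d)\eta^{i+1}/d^2$. If the functional killed all these $G$, then $\sum_{\eta\in\Gamma}\eta^l=0$ for $l=1,3,4,\dots,d-1$. Complex conjugation adds $l=2$, as $d-2\geq3$. This is impossible for a nonempty proper $\Gamma$.

\subsection{The case $d=5$, $e=8$} By \eqref{poles}, the pole orders of $w$ are $(4,1,1,1,1)$ or $(2,2,2,1,1)$.

In the first case $w\in H^0(D+3P)\setminus H^0(D)$ for a puncture $P$. Riemann--Roch gives $h^0(D+3P)=3+h^0(D-3P)$. So $P$ is a flex. Adding a multiple of $x^3$ to $F$ destroys this property.

In the second case $w$ is quadratic. After adding a constant, $w=\ell_1\ell_2$, where $\ell_1,\ell_2$ are affine linear functions. They take finite nonzero values $\alpha_1,\alpha_2$ at the simple poles $P_1,P_2$ respectively. Fix $P_1,P_2$ and the top form $w_2$ of $w$. Then $w$ depends on two parameters.

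Here $\delta\in\frac12\mathbb Z$ and $7\delta\geq4$, so $\delta\geq1$. Lemma \ref{cluster} gives
\begin{equation}\label{eqs}\rho(w^j)=0\qquad(j\leq5).\end{equation}
For each $\Gamma$ we show that \eqref{eqs} has codimension at least 3 among the pairs $(F,w)$ with $\alpha_1\alpha_2\neq0$. It then has no solution for general $F$. Passing to the complement, we may assume that $\Gamma$ contains at most one double pole.

\emph{No double pole.} The form $w^3\omega$ has simple poles at $P_1$ and $P_2$. So $\Gamma=\{P_1,P_2\}$. The equation $\rho(w^3)=0$ reads $c_1\alpha_1^3+c_2\alpha_2^3=0$ with $c_1c_2\neq0$, which is one condition on $w$.

For $i=3,2$, choose a form $G\in\C x^i+\C y^i$ vanishing at $P_2$ but not at $P_1$. In the coordinates $\ell_1,\ell_2$ we have
\[F=c(\ell_1-\alpha_1)\ell_2^4+O(\ell_2^3).\]
Up to a constant, $\Res_{P_1}(w^j\omega)$ is the residue at $\ell_1=\alpha_1$ of the coefficient of $\ell_2^{-1}$ in $w^j/F$. Similarly at $P_2$. Hence adding $G$ to $F$ leaves $\rho(w^j)$ unchanged for $j<7-i$. It changes $\rho(w^{7-i})$ by a nonzero multiple of $\alpha_1^{6-i}$. So $j=4$ and $j=5$ give two further independent conditions.

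\emph{One double pole $P$.} Let $(j,i)$ be $(2,4)$ or $(3,2)$. By \eqref{res}, adding a form $G$ of degree $i$ changes $\rho(w^j)$ by $-\res_P(w_2^jG/\Phi^2)$, and forms of lower degree have no effect. (There is no pole at $P_1$ or $P_2$.) This residue cannot vanish for both $G=x^i$ and $G=y^i$, because the pole at $P$ is double and $(y/x)^i$ has nonzero derivative there.

So the equations $\rho(w^2)=\rho(w^3)=0$ can be solved for two coefficients of $F$. They define an irreducible variety of codimension 2 in the space of all pairs $(F,w)$. By \eqref{res}, this variety contains the pairs $w=w_2$, $F=\Phi+sx^3+z$ with $s,z\in\C$. For these,
\[\rho(w^4)=-z\res_P(w_2^4/\Phi^2),\qquad \rho(w^5)=2sz\res_P(w_2^5x^3/\Phi^3).\]
It remains to show that one of these two residues is nonzero. This is an open condition on $\Phi$, so we may take $\Phi=y^5-x^5$.

By symmetry, let $P$ be the point $t=1$, where $t=y/x$. Let $P_1,P_2$ be $t=\eta_1,\eta_2$. Put $t=\exp u$ and
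\[W(u)=t^{-1}(t-\eta_1)(t-\eta_2).\]
Up to nonzero constants, the two residues are those at $u=0$ of
\[\frac{W(u)^4}{\sinh^2(5u/2)}\qquad\text{and}\qquad\frac{\exp(-3u/2)\,W(u)^5}{\sinh^3(5u/2)}.\]
The first is nonzero unless $W'(0)=1-\eta_1\eta_2$ vanishes. In that case $W=2\cosh u-\sigma$ with $\sigma=\eta_1+\eta_1^{-1}$. The second residue is then a nonzero multiple of
\[\frac98+\frac5{2-\sigma}-\frac{25}8,\]
which is nonzero because $\sigma$ is irrational.

Every case of Lemma \ref{two} has now been excluded. This proves Theorem \ref{main}(iii). \qed

\section{Examples and remaining cases}

\subsection{The lemniscate} For $y^2=x^2-x^4$, the algebra $A(g,f)$ has infinite GK-dimension \cite[\S6.4]{BT}. By Proposition \ref{small}, this curve is a quantum homogeneous space of a quotient spanned over $k[z]$ by $64\cdot4$ elements.

\subsection{Two quintics} The curve $y^4+y=x^5+x^2$ is a quantum homogeneous space of a noetherian quotient of $A(g,f)$ of finite GK-dimension. The polynomial $x^5+x^3$ is neither principal nor of Dickson type. So for no $f$ does $A(x^5+x^3,f)$ have such a quotient, although the curve is a quantum homogeneous space of $A(x^5+x^3,f)$ itself.

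\subsection{What is not settled}\label{open} In degrees 6, 7, 8 and 10, we have shown that a polynomial occurring in the converse part of Theorem \ref{quot} is special, but not which special polynomials occur. Theorem \ref{main} does not decide the case of non-decomposable cubics and quartics. Its part (iii) does not cover non-pointed Hopf algebras, nor noetherian pointed ones of infinite GK-dimension. The relation between these two finiteness conditions is discussed in \cite{AHV}.

\end{document}
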